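\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{q}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[H\"older conjugacy at a heteroclinic tangency]{A short proof of H\"older conjugacy at a heteroclinic tangency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short self-contained proof of Gogolev's theorem that a
$C^{1+Lip}$ diffeomorphism of the $2$-torus with a quadratic
heteroclinic tangency can be H\"older conjugate to a hyperbolic
automorphism. The proof uses no invariant foliations and no cone
fields. It also improves the exponents of the conjugacy and its inverse
from $1/2-\delta$ and $1/4-\delta$ to $1-\delta$ and $1/3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ and $g$ be diffeomorphisms of a compact manifold, and let $h$ be
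a homeomorphism such that
$$
h\circ f=g\circ h.
$$
If both $h$ and $h^{-1}$ are H\"older continuous, then $f$ and $g$ are
called H\"older conjugate. For two Anosov diffeomorphisms this
regularity is automatic \cite[Section~19.1]{KH}. A.~Katok asked whether
it forces hyperbolicity in turn.

\begin{q}
Suppose that $g$ is Anosov and that $f$ is H\"older conjugate to $g$.
Must $f$ be Anosov?
\end{q}

T.~Fisher showed that it must when $f$ is $C^{1+Lip}$ and the two
H\"older exponents have product greater than $1/2$ (see
\cite[Theorem~2]{G}). A.~Gogolev~\cite{G} showed that in general the
answer is no. His example is a less smooth version of the heteroclinic
tangency at the boundary of Anosov systems that was studied by
Enrich~\cite{E}, by Bonatti, D\'\i az and Vuillemin~\cite{BDV} and by
Carvalho~\cite{C}. His proof takes the invariant foliations, the cone
estimates and the topological conjugacy from those papers. It then
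obtains H\"older estimates along the leaves by analyzing itineraries, and
combines them by a geometric study of the region where the foliations are
almost tangent.

We keep the example and replace the proof. Take any hyperbolic
automorphism $L$ of $\mathbb T^2$ with two fixed points $P\ne Q$, and any
point $R\in W^s(P)\cap W^u(Q)$. Fix $0<\alpha<2$. For $t\in[0,1]$ let
$\theta_t$ rotate the circle of radius $\rho<r$ about $R$ by the angle
$t\gamma(\rho/r)$, and let it be the identity elsewhere. The profile
$\gamma$, specified in Section~2, decreases from $\pi/2$ to $0$, and
$\pi/2-\gamma(\rho)$ is of order $\rho^\alpha$ near $0$. The arc
$f_t=\theta_t\circ L$ joins $L$ to $f=f_1$. We read $C^{1+\alpha}$ as
$C^{1+Lip}$ when $\alpha=1$.

\begin{theorem}\label{main}
Let $\delta>0$ and let $r$ be small enough. Then $f$ is a $C^{1+\alpha}$
diffeomorphism with a topologically transverse heteroclinic tangency of
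order $1+\alpha$ at $R$, and $f$ is not Anosov. There is a homeomorphism
$h$ with $h\circ f=L\circ h$ such that $h$ and $h^{-1}$ are H\"older
continuous with exponents
$$
1-\delta\qquad\text{and}\qquad\beta=\frac{2-\alpha}{2+\alpha}
$$
respectively. For the quadratic tangency, $\alpha=1$, the exponents are
$1-\delta$ and $1/3$.
\end{theorem}

\begin{remark}
The case $\alpha=1$ contains \cite[Theorem~1]{G}, where the exponents are
$1/2-\delta$ and $1/4-\delta$. The general case contains the exponents
$\frac1{1+\alpha}-\delta$ and $\frac{2-\alpha}{2(1+\alpha)}-\delta$ stated
in the remark that follows it. It is suggested heuristically in
\cite[Section~4]{G} that the exponent of $h$ cannot exceed $1/2$ when
$\alpha=1$. Step~1 below shows that it can.
\end{remark}

The idea is to follow the difference of two arbitrary orbits. A passage
at distance $\rho$ from $R$ costs a factor $\rho^\alpha$ in expansion. On
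the other hand, if $\lambda$ is the expansion rate of $L$, then passages
at distances $\rho$ and $\rho'$ are $n$ iterates apart with
$\lambda^n\rho\rho'\gg1$. We therefore weight the difference by
$\rho^{\alpha/2}$ at each passage and look at the passage where it is
largest, relative to an exponential envelope. This maximum argument
gives injectivity of $h$ and H\"older continuity of $h^{-1}$ at once.

The other ingredients are known. The series for $h$ goes back to
Franks~\cite{Fr}, see also \cite[Section~2.6]{KH}. Step~1 is the usual
H\"older estimate, with visits to the perturbed region counted as
in~\cite{G}. Return time estimates in the spirit of Lemma~\ref{return}
underlie the cone constructions near such tangencies, see for
instance~\cite{LR}. The use of pairs of orbits in place of tangent
vectors is familiar from the work of Lewowicz~\cite{L}, and the weight is
analogous to the singular metrics used for Misiurewicz maps of the
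interval. No result of these works is assumed below.

In Section~2 we describe the example and prove two elementary
inequalities. In Section~3 we construct $h$ and prove the H\"older
estimates.

\section{A twist at a heteroclinic point}

Let $\lambda>1$ and $\lambda^{-1}$ be the moduli of the eigenvalues of
$L$. Give $\mathbb T^2$ a flat metric in which the eigendirections are
orthogonal. We use orthonormal coordinates $(x,y)$ with $x$ along the
unstable direction and $y$ along the stable one.

The points $L^nR$, $n\in\mathbb Z$, are distinct from each other and from
$P$ and $Q$. They tend to $P$ as $n\to+\infty$ and to $Q\ne P$ as
$n\to-\infty$. Hence there is $\sigma>0$ such that
\begin{equation}\label{sigma}
d(L^iR,L^{-j}R)\ge\sigma\qquad\text{for all } i,j\ge0,\ i+j\ge1,
\end{equation}
and such that distinct lifts of $R$ to $\mathbb R^2$ are at least $\sigma$
apart.

Multiply the metric, and $\sigma$ with it, by $1/r$. The twist now takes
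place in the open unit ball $B$ about $R$, and making $r$ small means
making $\sigma$ large. Put
$$
A=1+4\,\frac{\lambda+1}{\lambda-1}
$$
and assume throughout that $\sigma>2\lambda(A+1)$. The letter $C$ denotes
positive constants that depend only on $\lambda$, $\alpha$ and $\gamma$.
In particular, \emph{they do not depend on $\sigma$}.

As the profile take any non-increasing function
$\gamma\colon[0,\infty)\to[0,\pi/2]$ that is $C^\infty$ as a function of
$\rho^\alpha$, with non-zero derivative at $0$, and that satisfies
$$
\gamma(0)=\pi/2,\qquad \gamma(\rho)=0\ \text{ for }\rho\ge1,\qquad
\rho|\gamma'(\rho)|\le1.
$$
Such functions exist: the last condition bounds the slope of $\gamma$ in
the variable $\log\rho$, and this variable has a whole half-line in which
to make the descent. Note that
\begin{equation}\label{cos}
\cos\gamma(\rho)\ge\rho^\alpha/C\qquad\text{for }0\le\rho\le A+1.
\end{equation}
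In coordinates centered at $R$ the twist $\theta=\theta_1$ is
$$
\theta=(X,Y)=(x\cos\gamma+y\sin\gamma,\ -x\sin\gamma+y\cos\gamma),
\qquad\gamma=\gamma\big(\sqrt{x^2+y^2}\,\big).
$$
We also regard this formula as a map of the whole plane. Its inverse is
obtained by changing the sign of $\gamma$.

\begin{remark}
For $\alpha=1$ we have $\gamma'(0)<0$. The condition printed in
\cite[Section~3]{G} is $\gamma'(0)=0>\gamma''(0)$. This appears to be a
misprint, since the quadratic tangency used there requires
$\gamma'(0)<0$.
\end{remark}

Let us check the first assertions of Theorem~\ref{main}. The maps
$\theta^{\pm1}$ are $C^\infty$ away from the origin. Near the origin each
differs from a rotation by a map whose $k$-th derivative at $z$ is
$O(|z|^{1+\alpha-k})$, $k\ge0$. So $f=\theta\circ L$ is a $C^{1+\alpha}$
diffeomorphism.

Let $I^s$ and $I^u$ be the diameters $\{x=0\}$ and $\{y=0\}$ of $B$.
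By~\eqref{sigma}, $f=L$ near $P$ and $Q$, and the segments $L^nI^s$ and
$L^{-n}I^u$ miss $B$ for all $n\ge1$. Thus $f^n=L^n$ on $I^s$ and
$f^{-n}\circ\theta=L^{-n}$ on $I^u$. It follows that $I^s$ lies in the
stable manifold of $P$ for $f$, while the curve
$$
\theta(I^u)=\{(s\cos\gamma(|s|),\,-s\sin\gamma(|s|)):|s|<1\}
$$
lies in the unstable manifold of $Q$. This curve crosses $I^s$ at $R$, and
$|x|\asymp|y|^{1+\alpha}$ along it near $R$. The common tangent vector at
$R$ tends to zero under both forward and backward iteration, so $f$ is
not Anosov.

The rest of the proof uses only the next two lemmas. The first bounds the
loss of expansion in one passage through $B$.

\begin{lemma}\label{twist}
We have $\|D\theta^{\pm1}\|\le2$. If $p,q\in\mathbb R^2$ and
$\rho=\max(|p|,|q|)\le A+1$, then
$$
\rho^\alpha|p-q|\le C\big(|X(p)-X(q)|+|y(p)-y(q)|\big).
$$
\end{lemma}

\begin{proof}
At the point $(s\cos\varphi,s\sin\varphi)$ each of $D\theta^{\pm1}$ is a
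rotation plus a matrix of norm $s|\gamma'(s)|\le1$. This gives the first
claim. At the same point
$$
\partial_xX=\cos\gamma+s|\gamma'|\cos\varphi\,\sin(\gamma-\varphi)
\ge\tfrac12\cos\gamma,
$$
because
$2\cos\varphi\,\sin(\gamma-\varphi)=\sin\gamma+\sin(\gamma-2\varphi)
\ge\sin\gamma-1\ge-\cos\gamma$.

At least a quarter of the segment $[p,q]$ lies at distance $\rho/2$ or
more from the origin. So by~\eqref{cos} the mean of $\partial_xX$ over the
segment is at least $\rho^\alpha/C$. Since $|\partial_yX|\le2$,
integration along the segment gives
$$
\rho^\alpha|x(p)-x(q)|\le C\big(|X(p)-X(q)|+2|y(p)-y(q)|\big).
$$
It remains to add $\rho^\alpha|y(p)-y(q)|\le C|y(p)-y(q)|$.
\end{proof}

The second lemma says that close passages are far apart in time.

\begin{lemma}\label{return}
Let $n\ge1$ and $\rho,\rho'\in(0,A+1]$. If $d(z,R)\le\rho$ and
$d(L^nz,R)\le\rho'$ for some $z\in\mathbb T^2$, then
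$$
\lambda^n\rho\rho'\ge\sigma^2/(4\lambda).
$$
\end{lemma}

\begin{proof}
For $0\le k\le n$ the point $L^kz$ is within $\lambda^k\rho$ of $L^kR$ and
within $\lambda^{n-k}\rho'$ of $L^{k-n}R$. Hence
$\sigma\le\lambda^k\rho+\lambda^{n-k}\rho'$ by~\eqref{sigma}. Recall that
$\rho,\rho'<\sigma/2$, and take the largest $k\le n$ with
$\lambda^k\rho<\sigma/2$. Then $\lambda^{n-k}\rho'>\sigma/2$. This forces
$k<n$, so $\lambda^{k+1}\rho\ge\sigma/2$. Multiply the last two
inequalities.
\end{proof}

\section{The conjugacy and its inverse are H\"older}

We work on $\mathbb R^2$. Let $\tilde B$ be the preimage of $B$, a disjoint
union of unit discs. Let $\Theta$ act as $\theta$ on each of these discs
and as the identity elsewhere. Then $F=\Theta\circ L$ is a lift of $f$,
and $\xi=F-L$ is periodic with $|\xi|\le2$. Split $\xi=\xi^u+\xi^s$ along
the eigendirections and put
$$
H=\mathrm{id}+\eta,\qquad
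\eta=\sum_{n\ge0}L^{-n-1}\xi^u\circ F^n-\sum_{n\ge1}L^{n-1}\xi^s\circ F^{-n}.
$$
The series converge uniformly, $\eta$ is continuous and periodic, and
$|\eta|\le2\frac{\lambda+1}{\lambda-1}=\frac{A-1}2$. Telescoping gives
$L\eta-\eta\circ F=\xi$, that is, $H\circ F=L\circ H$. Therefore
\begin{equation}\label{compare}
\Big|\,|F^na-F^nb|-|L^n(Ha-Hb)|\,\Big|\le A-1
\qquad\text{for all }a,b\in\mathbb R^2,\ n\in\mathbb Z.
\end{equation}
The map $H$ is onto, since for every $c$ the bounded map
$a\mapsto c-\eta(a)$ has a fixed point by Brouwer's theorem. We prove the
following two statements for $\sigma$ large enough.

\begin{step}
The map $H$ is H\"older continuous with exponent $1-\delta$.
\end{step}

\begin{step}
If $N\ge1$ and $|F^na-F^nb|\le A$ for all $|n|\le N$, then
$|a-b|\le C\lambda^{-\beta N}$.
\end{step}

They imply Theorem~\ref{main}. Indeed, if $|Ha-Hb|\le\lambda^{-N}$, then
the hypothesis of Step~2 holds by~\eqref{compare}, and so
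$|a-b|\le C\lambda^{-\beta N}$. Thus $H$ is injective and $H^{-1}$ is
H\"older with exponent $\beta$ at small scales. As $\eta$ is periodic, $H$
descends to the required homeomorphism $h$ of $\mathbb T^2$.

\begin{proof}[Proof of Step 1]
By Lemma~\ref{return} with $\rho=\rho'=1$, successive visits of an
$f$-orbit to $B$ are at least $T=\log_\lambda(\sigma^2/(4\lambda))$
iterates apart. Each visit contributes a factor of at most $2$ to the
derivative. So $F^{\pm n}$ are Lipschitz with constant $2\nu^n$, where
$\nu=2^{1/T}\lambda$.

If $|a-b|\le\nu^{-n}$, then~\eqref{compare} gives
$|L^{\pm n}(Ha-Hb)|\le A+1$. Hence both coordinates of $Ha-Hb$ are at most
$(A+1)\lambda^{-n}$ in absolute value. So $H$ is H\"older with exponent
$\log\lambda/\log\nu$, which tends to $1$ as $\sigma\to\infty$.
\end{proof}

\begin{proof}[Proof of Step 2]
Assume that $a\ne b$ and write $w_n=F^na-F^nb=(x_n,y_n)$. Call a time $n$
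with $|n|<N$ a \emph{visit} if $F^na$ or $F^nb$ lies in $\tilde B$. Since
$|w_n|\le A$ and $\sigma>A+2$, only one disc of $\tilde B$ is involved.
Let $\rho_n$ be the larger of the distances from $F^na$ and $F^nb$ to its
center. Then
$$
0<|w_n|\le2\rho_n\le2(A+1).
$$
On these two points $\Theta^{-1}$ acts as the planar map $\theta^{-1}$
about that center, so it preserves their distances to the center. Call a
time \emph{marked} if it is a visit or equals $\pm N$.

Suppose that $-N\le l<m\le N$ and that there is no visit strictly between
$l$ and $m$. Then both orbits follow $L$ from time $l$ to time $m-1$. Also
$|Lw_{m-1}|\le2|w_m|$, because $\Theta^{-1}$ is $2$-Lipschitz. Hence
\begin{equation}\label{linear}
|x_l|\le2\lambda^{-(m-l)}|w_m|,\qquad
|y_{m-1}|\le\lambda^{1-(m-l)}|w_l|.
\end{equation}
If $l$ and $m$ are both visits, then Lemma~\ref{return}, applied to the
projection of $F^la$, gives
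\begin{equation}\label{gap}
\lambda^{m-l}\rho_l\rho_m\ge\sigma^2/(4\lambda).
\end{equation}

Now let $n$ be a visit, and let $l<n<m$ be the marked times next to it.
Apply Lemma~\ref{twist} to the points $LF^{n-1}a$ and $LF^{n-1}b$. Since
$|w_n|\le2|Lw_{n-1}|$, we get $\rho_n^\alpha|w_n|\le C(|x_n|+|y_{n-1}|)$.
By~\eqref{linear},
\begin{equation}\label{three}
\rho_n^\alpha|w_n|\le C\sum_{j\in\{l,m\}}\lambda^{-|j-n|}|w_j|.
\end{equation}

Put $\mu=1-\alpha/2>0$ and
$$
S=\max_{n\text{ a visit}}\ \rho_n^{\alpha/2}\,|w_n|\,\lambda^{\mu(N-|n|)},
$$
with $S=0$ if there are no visits. We claim that $S\le C$. Let the maximum
be attained at $n$, and put $k=N-|n|$. If $\rho_n\le\lambda^{-k}$, then
$S\le2\rho_n^{1+\alpha/2}\lambda^{\mu k}\le2$. So assume that
$\rho_n>\lambda^{-k}$. By~\eqref{three},
$$
S\le C\sum_{j\in\{l,m\}}\rho_n^{-\alpha/2}\,\lambda^{\mu k-|j-n|}\,|w_j|.
$$
If $j=\pm N$, then $|j-n|\ge k$, and the corresponding term of the sum is
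at most $\lambda^{\alpha k/2+\mu k-k}A=A$. If $j$ is a visit, then
$N-|j|\ge k-|j-n|$, so
$|w_j|\le S\rho_j^{-\alpha/2}\lambda^{-\mu k+\mu|j-n|}$. In this case the
term is at most
$$
S\big(\lambda^{|j-n|}\rho_n\rho_j\big)^{-\alpha/2}\le C\sigma^{-\alpha}S
$$
by~\eqref{gap}. Altogether $S\le C+C\sigma^{-\alpha}S$. Since $C$ does not
depend on $\sigma$, the claim follows for large $\sigma$.

At every visit $|w_n|\le2\rho_n$, so the claim gives
$|w_n|^{1+\alpha/2}\le C\lambda^{-\mu(N-|n|)}$. As $\beta=\mu/(1+\alpha/2)$,
this reads
$$
|w_n|\le C\lambda^{-\beta(N-|n|)}.
$$
The same bound holds trivially for $n=\pm N$, hence at all marked times.
Finally, let $l\le0<m$ be consecutive marked times. Then
$|x_0|\le2\lambda^{-m}|w_m|$ by~\eqref{linear}, and
$|y_0|=\lambda^{-|l|}|y_l|$. Since $\beta<1$, we conclude that
$$
|a-b|\le|x_0|+|y_0|\le
C\sum_{j\in\{l,m\}}\lambda^{-|j|}\lambda^{-\beta(N-|j|)}
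\le C\lambda^{-\beta N}.\qedhere
$$
\end{proof}

\end{document}
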